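# Exponential Suppression of Heating in the Collective Motion of a String of Trapped Ions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that electric-field noise heats almost all modes of a string of $N$ trapped ions exponentially slowly. For small oscillations, all but an arbitrarily small fraction of the modes are protected by a factor $\exp[-c\min(N,d/a)]$, where $a$ is the smallest ion spacing and $d$ is set by the distance to the electrodes. Earlier estimates gave powers of $a/d$. The protection requires no symmetry or tuning of the trap, and the exponent $d/a$ is optimal up to a constant. We also find the exact heating rate of the zigzag mode in the limit of a long string.

---

A trapped-ion quantum register passes information between qubits through collective modes of motion [1]. These modes must be cooled and must then stay cold, despite fluctuating electric fields from the electrodes. King *et al.* [2] cooled the modes of two ions to the ground state and found that relative motion heats far more slowly than center-of-mass (COM) motion. Because a uniform field cannot drive relative motion [2,3], they estimated a suppression of $(a/d)^2$, and they expected further gains with more ions. Later work has treated mixed species, correlated noise and larger crystals through selection rules, measurements and numerical examples [4–8]. Occupations below $2\times10^{-4}$ have now been reached in a non-COM mode of a planar crystal [9]. To our knowledge, however, the suppression established for a finite string in a single well has remained a low power of $1/d$. In this Letter, we show theoretically that it is exponential for almost every mode.

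In an exactly periodic array this would be immediate, since the modes are plane waves and a field of wave number $k$ decays as $e^{-kd}$ away from an electrode (see, e.g., Ref. [8]). A real string has ends, uneven spacing and long-range forces, each of which might leave a power-law coupling. Dubin obtained its density [10]. Morigi and Fishman obtained approximate modes and found that those of short wavelength stay away from the ends [11]. That picture guides our argument, but expansions in $1/\ln N$ cannot resolve an exponentially small overlap.

We consider $N$ identical ions at equilibrium positions $u_1<\dots<u_N$ in an axial potential $V(x)$, in units where the Coulomb energy is $1/r$. Then

$$V'(u_m)=\sum_{j<m}(u_m-u_j)^{-2}-\sum_{j>m}(u_j-u_m)^{-2}.\tag{1}$$

The gaps are $s_m=u_{m+1}-u_m$, and $a=\min_m s_m$. The modes along each principal axis are the normalized eigenvectors $b^{(p)}$ of

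$$K=L+\operatorname{diag}D(u_m),\qquad (Lf)_m=\sum_{j\ne m}\frac{f_m-f_j}{|u_m-u_j|^3}.\tag{2}$$

For axial motion, $D=V''/2$ and the Hessian is $2K$. For transverse motion with trap curvature $\beta-D(x)$, the Hessian is $\beta-K$, assumed positive. We number the modes by increasing eigenvalue of $K$, so that $p=N$ is the zigzag mode.

Let $\ell=(N\ln N)^{1/3}$, the natural scale of the string. We assume that, along the string and for some $B\ge1$,

$$V''\ge 1/B,\qquad |\partial_x^nV''|,\ |\partial_x^nD|\le B\,n!\,(B/\ell)^n\quad(n\ge0).\tag{3}$$

Every harmonic trap satisfies this with $B=1$, for a suitable unit of length. Smooth anharmonic and asymmetric wells are also allowed.

Let $S(\mathbf r,\mathbf r';\omega)$ be the cross-spectral density of the noise field along the direction of motion. For ions of charge $e_0$ and mass $m_0$, the heating rates are [5]

$$\frac{d\langle n_p\rangle}{dt}=\frac{e_0^2\,S_p(\omega_p)}{4m_0\hbar\omega_p},\qquad S_p(\omega)=\sum_{i,j}b^{(p)}_ib^{(p)}_jS(u_i,u_j;\omega).\tag{4}$$

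We assume only that the field is quasistatic and free of sources within a distance $d$ of the string, and that $S(\mathbf r,\mathbf r;\omega)\le S_*(\omega)$ there. For example, $d$ may be half the distance to the nearest electrode.

Our main result is that, for every $\gamma\in(0,1)$, there are constants $C,c>0$ depending only on $\gamma$ and $B$ such that

$$\boxed{\ \sum_{p>\gamma N}S_p(\omega)\ \le\ C\,N S_*(\omega)\,e^{-c\min(N,\,d/a)}\ }\tag{5}$$

for all $N\ge2$, $d$ and $\omega$, along each axis. Here $NS_*$ is the noise that a uniform field of the same strength would deliver to the COM mode. The exponential therefore takes the place of the factor $(a/d)^2$ of Ref. [2].

We will also establish three supplements:

- In a harmonic trap, if the string has length $X\le d/4$, the bound gains a further factor $(X/d)^4$. The COM and stretch (or rocking) modes are left out of the sum.
- The exponent $d/a$ cannot be improved, except for the constant $c$.
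- For uncorrelated patch potentials on a plane at distance $h$, let $S_{\rm ion}$ be the noise seen by one ion. As $N\to\infty$ at fixed $h/a$, the axial zigzag mode obeys

$$\frac{S_N}{S_{\rm ion}}\ \longrightarrow\ \frac{64\pi^3}{3}\Big(\frac ha\Big)^4\sum_{j=1,3,5,\dots}j^3\,\mathcal K_1\!\Big(\frac{2\pi jh}{a}\Big).\tag{6}$$

Here $\mathcal K_1$ is a modified Bessel function. For $h\gg a$ the limit is close to $(32\pi^3/3)(h/a)^{7/2}e^{-2\pi h/a}$. At $h=10a$ this is about $5\times10^{-22}$, whereas $(a/h)^2=10^{-2}$.

One might hope to obtain Eq. (5) from a selection rule, with each successive mode blind to one more derivative of the field. No such rule holds. For $V=x^2/2$, Eq. (1) gives $Lu=u$, but $Lu^2=2u^2-\phi$, where $\phi_i=\sum_{j\neq i}|u_i-u_j|^{-1}$. The rule would force $\phi_i$ to be quadratic in $u_i$. For five ions, the tabulated positions $0,\pm0.8221,\pm1.7429$ [12] give $(\phi_3-\phi_i)/u_i^2=0.414$ and $0.409$ for $i=4$ and $5$.

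Instead, we derive Eq. (5) in five steps. The idea is that the gaps vary analytically with the ion number, except near the ends. In the interior, $K$ then acts weakly on a smooth field, however often it is applied. Near the ends, $K$ is weak because the ions are far apart.

Below, $C$ and $c$ denote positive constants that may depend on $B$, and subscripts show any further dependence. The *$\delta$-bulk* is the set of sites $\delta N\le m\le(1-\delta)N$, and $o(1)$ refers to $N\to\infty$, uniformly in the site. Since $\sum_pS_p\le NS_*$ always holds, we may assume that both $N$ and $d/a$ are large.

The first step is to find the gaps to leading order, which recovers the local-density law of Ref. [10]. Put $Y_m=(a/s_m)^2\le1$, with $Y_0=Y_N=0$. Summing Eq. (1) gives the force across gap $m$,

$$P_m=\sum_{i\le m<j}(u_j-u_i)^{-2}=-\sum_{i\le m}V'(u_i).\tag{7}$$

It vanishes at $m=0$ and $N$, and its second difference is at most $-a/B$. Hence $P$ is concave and $P_{\max}\ge caN^2$. At most $n$ pairs in Eq. (7) have $j-i=n$, so $a^2P_m\le1+\ln N$. Together these give $a^3\le C\ln N/N^2$.

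Subtracting consecutive equations (1) gives

$$V'(u_{m+1})-V'(u_m)=\frac1{(u_{m+1}-u_1)^2}+\frac1{(u_N-u_m)^2}+\sum_{j\ne m}\left[\frac1{(l_{mj}+s_m)^2}-\frac1{(l_{mj}+s_j)^2}\right].$$

Here $j$ runs over gaps, and $l_{mj}$ is the length of string strictly between gaps $m$ and $j$. The bracket is antisymmetric in $m,j$ and has the sign of $Y_m-Y_j$. For adjacent gaps it equals $(Y_m-Y_j)/a^2$. We multiply by $a^2Y_m$, sum over $m$, and combine the terms $(m,j)$ and $(j,m)$. Every contribution on the right is then nonnegative. Keeping only adjacent gaps and the two end terms, we find

$$\sum_{m=0}^{N-1}(Y_{m+1}-Y_m)^2\le BNa^3\le C\ln N/N.\tag{8}$$

By the Cauchy–Schwarz inequality, $Y$ changes by $o(1)$ over $n_0=\lfloor N/\ln^2N\rfloor$ sites. A pair with $j-i=n\le n_0$ thus contributes $[Y_m+o(1)]/n^2$ to $a^2P_m$. There are exactly $n$ such pairs unless $m$ is within $n_0$ of an end, where $Y_m=o(1)$. Longer pairs contribute $O(\ln\ln N)$ in total. Since $\max Y=1$,

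$$\frac{a^2P_m}{\ln N}=Y_m+o(1),\qquad Y_m=\frac{P_m}{P_{\max}}+o(1).\tag{9}$$

Now place the origin at the minimum of $V$, so that $V'^2\le BxV'$. Equation (1) implies

$$\sum_iu_iV'(u_i)=\sum_{i<j}(u_j-u_i)^{-1}\le CN\ln N/a.$$

With $\nu_m=\min(m,N-m)/N$, Eq. (7) and the Cauchy–Schwarz inequality give $P_m^2\le C\nu_mN^2\ln N/a$. Comparison with Eq. (9) shows that $a^3\ge c\ln N/N^2$. Concavity gives $P_m\ge\nu_mP_{\max}$, and therefore

$$c\ell\le Na\le C\ell,\qquad \nu_m-o(1)\le Y_m\le C\sqrt{\nu_m}+o(1).\tag{10}$$

Concavity also bounds the slope of $P$ in the $\delta$-bulk by $C_\delta P_{\max}/N$. There we have

$$s_m\le C_\delta a,\qquad a^2|V'(u_m)|\le C_\delta\frac{\ln N}N,\qquad \Big|\frac{s_m}{s_j}-1\Big|\le C_\delta\frac{|m-j|}N+o(1).\tag{11}$$

The second step is to set up a norm that measures the analyticity of a sequence. It is a discrete form of a classical majorant norm [13]. Write $(Tf)_m=f_{m+1}$ and $\Delta=T-1$, and fix $\kappa=10^{-4}$. A *profile* is a bounded sequence $\rho_m\ge1$ on the integers with $|\Delta\rho|\le\kappa$. It plays the role of a local radius of convergence. For bounded $f$, define

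$$\|f\|=\sup_{r\ge0,\,m}\frac{|\Delta^rf_m|}{w_{r,m}},\qquad w_{r,m}=\frac{r!}{(r+1)^2\,\rho_m\rho_{m+1}\cdots\rho_{m+r-1}},\tag{12}$$

with $w_{0,m}=1$. This is finite because $|\Delta^rf|\le2^r\sup|f|$. Lowering the profile cannot increase it, and $\|f\|\le22\sup|f|$ when $\rho\equiv1$.

If $r>10\rho_m$, then $w_{r-1,m}+w_{r-1,m+1}\le w_{r,m}/2$, so the ratio in Eq. (12) is at most $\|f\|/2$. We therefore need only consider *active* pairs, those with $r\le10\rho_m$. In particular, a bound on $\sup|f|$ takes care of all sites with $\rho_m=1$. For an active pair, put $\theta=(r+1)/\rho_m\le11$. The definition gives

$$w_{r+1,m}\le2\theta\,w_{r,m},\qquad w_{r-1,m}\le\frac{12}\theta\,w_{r,m},\qquad w_{r,m\pm1}\le(1+2\kappa\theta)\,w_{r,m}.\tag{13}$$

The Leibniz rule reads $\Delta^r(fg)_m=\sum_k\binom rk\Delta^kf_m\,\Delta^{r-k}g_{m+k}$, and $\sum_k(r+1)^2/[(k+1)(r-k+1)]^2\le4\pi^2/3$. Hence

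$$\|T^{\pm1}f\|\le2\|f\|,\qquad\|fg\|\le14\,\|f\|\,\|g\|.\tag{14}$$

We will need to compose sequences with analytic functions. Let $U$ be increasing with $\|\Delta U\|\le2$, and let $(r,m)$ be active. If $|\Psi^{(n)}|\le\Psi_0\,n!/R^n$ on $[U_m,U_{m+r}]$ for all $n$, with $R\ge560\rho_m$, then

$$|\Delta^r\Psi(U)_m|\le2\Psi_0\,w_{r,m}.\tag{15}$$

Indeed, on the sites $m,\dots,m+r$, all differences of $U-U_m$ are at most $20\rho_m$ times their weights. The Leibniz rule uses only these sites, so it bounds the $r$th difference of $(U-U_m)^n$ by $(280\rho_m)^nw_{r,m}$. Summing the Taylor series gives Eq. (15).

The long-range force will be built from the averages $A_\pm=\tau\sum_{n\ge0}q^nT^{\pm n}$, where $0<q<1$ and $\tau=1-q$. Whatever their range,

$$\|A_\pm f\|\le2\|f\|.\tag{16}$$

To see this, put $g=A_\pm f$, so that $g=\tau f+qT^{\pm1}g$. The case $r=0$ is clear. For an active pair with $r\ge1$ and $\tau\ge4\kappa\theta$, Eq. (13) gives

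$$|\Delta^rg_m|/w_{r,m}\le\tau\|f\|+(1-\tau/2)\|g\|.$$

If $\tau<4\kappa\theta$, we use instead $\Delta g=\tau(Tg-f)$ for $A_+$ and $\Delta g=\tau(Tf-g)$ for $A_-$. These bound the same ratio by $96\kappa(\|f\|+\|g\|)$. Taking the supremum proves Eq. (16).

We also need to invert the stiffness of a uniform string. As shown below, its Fourier symbol is $\mu(z)$, where $z=2-2\cos k$ and

$$\mu(z)=\int_0^\infty\frac{t^2\coth(t/2)}{z+4\sinh^2(t/2)}\,dt\ \ge\ \int_0^1\frac{2t\,dt}{z+2t^2}=\tfrac12\Lambda(z),\qquad\Lambda(z)=\ln\Big(1+\frac2z\Big).\tag{17}$$

This is a Stieltjes function, that is, a positive superposition of the functions $1/(z+\xi)$. The reciprocal of a nonzero Stieltjes function has the form $\alpha_0+\alpha_1z+\int_{(0,\infty)}z\,(z+\xi)^{-1}d\sigma(\xi)$, with $\alpha_0,\alpha_1,\sigma\ge0$ and $\int d\sigma/(1+\xi)<\infty$ [14]. Here $\alpha_0=\alpha_1=0$, since $\mu\to\infty$ as $z\to0$ and $z\mu\to\infty$ as $z\to\infty$.

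With $\xi=\tau^2/q$, the symbol of $1-A_+A_-$ is $z/(z+\xi)$. Thus $Q=\int(1-A_+A_-)\,d\sigma(\xi)$ is a convolution with a summable kernel and symbol $1/\mu$. We have

$$1-A_+=-\frac q\tau\Delta A_+,\qquad 1-A_-=\frac q\tau\Delta T^{-1}A_-,\qquad 1-A_+A_-=(1-A_+)+(1-A_-)A_+.$$

Since $q/\tau\le1/\xi$, Eqs. (13), (14) and (16) bound $|\Delta^r(1-A_+A_-)f_m|$ by $C\min(1,\theta/\xi)\|f\|w_{r,m}$. Moreover, $\int\min(1,\theta/\xi)\,d\sigma\le2/\mu(\theta)$. For every active pair, therefore,

$$|\Delta^rQf_m|\le C\,\|f\|\,w_{r,m}/\Lambda(\theta).\tag{18}$$

The logarithm gained here will cancel the logarithm produced by the Coulomb force.

The third step is to show that the gaps are analytic in the bulk. Fix $\delta$, take any site of the $\delta$-bulk, and relabel it $0$. Let $W=\lfloor\varepsilon N\rfloor$, with $\varepsilon\le\delta/8$. Put $v_m=s_m/s_0-1$ for $-4W\le m<4W$, and $v_m=0$ otherwise. Define an infinite auxiliary string by $U_0=0$ and $\Delta U=1+v$. It agrees with the rescaled real string for $|m|\le4W$. By Eq. (11), $\eta=\sup|v|\le C_\delta\varepsilon+o(1)$. We claim that, for a sufficiently small $\varepsilon=\varepsilon(\delta,B)$ and all large $N$,

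$$\|v\|\le\frac1{200}\qquad\text{for the profile }\ \rho_m=1+\kappa\max(W-|m|,0).\tag{19}$$

We first assume Eq. (19) and improve it. For $t>0$, put $q=e^{-t}$ and $\tilde q_m=e^{-t(1+v_m)}$. The operators $\mathcal R_+=(1-\tilde qT)^{-1}$ and $\mathcal R_-=(1-T^{-1}\tilde q)^{-1}$ send $f$ to the sum of $e^{-t|U_j-U_m|}f_j$ over $j\ge m$ and $j\le m$, respectively. Even for complex $v$ with $\|v\|\le1/100$, Eq. (14) gives

$$\|\tilde q\|\le e^{-t/2},\qquad\|\tilde q-q\|\le te^{-t/2}\|v\|\le\tau\|v\|.$$

The Neumann series for $\mathcal R_\pm$ about $A_\pm/\tau$ thus has ratio at most $56\|v\|<1$. So $\mathcal R_\pm$ depends holomorphically on $v$, and for any profile

$$\|\mathcal R_\pm\|\le C/\tau,\qquad\|\mathcal R_\pm-1\|\le Ce^{-t/2}/\tau.\tag{20}$$

We decompose the force across a gap using $x^{-2}=\int_0^\infty te^{-tx}dt$. Each component factorizes:

$$G_t(m)=t\sum_{i\le m<j}e^{-t(U_j-U_i)}=t\,\tilde q_m\,(\mathcal R_-1)_m\,(\mathcal R_+1)_{m+1}.$$

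Also $\Delta G_t=t\,T(\mathcal R_+-\mathcal R_-)1$. Say that a family $Z_t$ has *size* $\zeta$ if

$$\|Z_t\|\le C\zeta e^{-t/4}/t,\qquad\|\Delta Z_t\|\le C\zeta e^{-t/4}.$$

By Eq. (20), $G_t$ has size $1$. Write $G_t=G_t^{(0)}+G_t^{(1)}+G_t^{(2)}$, where $G_t^{(0)}$ is its constant value at $v=0$, $G_t^{(1)}$ is linear in $v$, and $G_t^{(2)}$ is the remainder. Cauchy's estimate shows that $G_t^{(2)}$ has size $\|v\|^2$. Applied with $\rho\equiv1$, it also shows that $G_t-G_t^{(0)}$ has size $\eta$ in the supremum norm.

Summing geometric series gives $G_t^{(1)}(m)=-(t/\tau)^2\sum_nq^{|m-n|+1}v_n$. The symbol of this convolution is minus the integrand defining $\mu$ in Eq. (17). Hence

$$Q\int_0^\infty\Delta G_t^{(1)}dt=-\Delta v.$$

Now $F_m=\int_0^\infty\Delta G_t(m)\,dt$ is minus the Coulomb force on auxiliary ion $m+1$. Let $F^{\rm in}$ equal $F$ for $|m|\le2W$ and vanish elsewhere. Then $F-F^{\rm in}=\int\Delta G_t^{\rm out}dt$, where $G_t^{\rm out}$ vanishes for $-2W\le m\le2W+1$, equals $G_t-G_t(2W+1)$ to the right, and equals $G_t-G_t(-2W)$ to the left. Only sites with $\rho_m=1$ contribute to its norm, so $G_t^{\rm out}$ has size $\eta$. We arrive at the exact equation

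$$\Delta v=-QF^{\rm in}+\int_0^\infty Q\,\Delta Z_t\,dt,\qquad Z_t=G_t^{(2)}-G_t^{\rm out},\tag{21}$$

in which $Z_t$ has size $\eta+\|v\|^2$.

Force balance makes $F^{\rm in}$ small. By Eq. (1), $F_m=-\Psi(U_{m+1})$ for $|m|\le2W$. Here $\Psi(x)$ is $s_0^2V'(u_0+s_0x)$, plus the field of the auxiliary ions with $|j|>4W$, minus the rescaled field of the real ions with $|j|>4W$.

For small $\eta$, we need $\Psi$ only for $|x|\le2.5W$. The outer ions lie beyond $|x|=3.5W$ and are spaced by at least $c_\delta$. Their fields are therefore holomorphic and bounded by $C_\delta/W$ within a distance $W/2$ of this interval. By Eqs. (3), (10) and (11), the $n$th derivative of the trap term is at most $C_\delta(\ln N/N)\,n!/W^n$ when $\varepsilon$ is small. Equation (15), applied to $TU$ with $R=W/2$, gives

$$\|F^{\rm in}\|\le C_\delta\,(\ln N/N+1/W).$$

Take an active pair with $r\ge1$, and apply $\Delta^{r-1}$ to Eq. (21). We may use Eq. (18) either on $Z_t$ at order $r$ or on $\Delta Z_t$ at order $r-1$. With Eq. (13), this yields

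$$\frac{|\Delta^rv_m|}{w_{r,m}}\le\frac{C\|F^{\rm in}\|}{\theta\Lambda(\theta)}+\frac{C(\eta+\|v\|^2)}{\Lambda(\theta)}\int_0^\infty e^{-t/4}\min\Big(\frac1t,\frac1\theta\Big)dt.$$

The integral is at most $C\Lambda(\theta)$. Also $\theta\Lambda(\theta)\ge\ln W/W$, since $\theta\Lambda(\theta)$ is increasing and $\theta\ge1/W$. The terms with $r=0$ are bounded by $\eta$, so

$$\|v\|\le C_0\|v\|^2+C_\delta\varepsilon+o(1),\tag{22}$$

with an absolute constant $C_0$.

To remove the assumption, put $\eta_0=\min[1/200,\,1/(4C_0)]$. Choose $\varepsilon$, and then $N$, so that $22\eta$ and the sum of the last two terms of Eq. (22) are both below $\eta_0/4$. Then $\|v\|\le\eta_0$ implies $\|v\|\le\eta_0/2$. The same argument holds for each profile $1+\alpha\kappa\max(W-|m|,0)$ with $0\le\alpha\le1$. The norm is continuous in $\alpha$, being a maximum of finitely many continuous terms, and it is at most $22\eta$ at $\alpha=0$. It can therefore never exceed $\eta_0/2$. This proves Eq. (19).

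The fourth step is to show that $K$ preserves analyticity. We return to the original labels and extend sequences by zero outside the string. From now on we use the profile

$$\rho_m=\min\{\bar\rho,\ 1+\kappa\,\mathrm{dist}(m,\text{complement of the $\delta$-bulk})\},\qquad\bar\rho=c_\delta\min(N,d/a).$$

We take $c_\delta$ small enough that $\bar\rho\le\kappa W/2$ and that Eq. (15) applies in each use below.

Let $(Mf)_m=a^3\sum_{j\ne m}f_j/|u_m-u_j|^3$. We claim that $\|Mf\|\le C_\delta\|f\|$. Outside the $\delta$-bulk, the bound $|Mf|\le3\sup|f|$ suffices.

For an active pair $(r,m)$ inside it, center the auxiliary string at $m$. Replace the profile by its minimum with that of Eq. (19). This leaves $w_{r,m}$ unchanged, increases neither $\|f\|$ nor $\|v\|$, and gives the indicator $I$ of the window $|j-m|\le4W$ a norm at most $C$. The ions in the window contribute

$$\Big(\frac a{s_0}\Big)^3\int_0^\infty\frac{t^2}2\,(\mathcal R_++\mathcal R_--2)(If)\,dt,$$

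whose norm is at most $C\|f\|$ by Eq. (20). The remaining ions contribute a function of position that is holomorphic and bounded by $C_\delta\sup|f|$ within a distance $W/2$. Equation (15) bounds this part, which proves the claim.

Equations (3) and (15), with $R=\ell/(Bs_0)$, likewise give $\|D(u)\|\le C$. The sequence $\mathbf 1$, equal to one on the string, also has norm at most $C$. Since $a^3Kf=[M\mathbf 1+a^3D(u)]f-Mf$, we conclude that

$$\|a^3Kf\|\le C_\delta\|f\|.\tag{23}$$

The noise belongs to the same class. At fixed $\omega$, the kernel $S$ is positive semidefinite and harmonic in each argument. Hence $S(\mathbf r,\mathbf r')=S_*\langle E(\mathbf r),E(\mathbf r')\rangle$ for a harmonic function $E$ with values in a Hilbert space and $|E|\le1$. A harmonic function bounded by one in a ball of radius $d$ has $n$th derivatives at most $(3n/d)^n\le n!\,(3e/d)^n$ at the center [15]. Our linear estimates extend to vector values by taking inner products with unit vectors. For $f_m=E(u_m)$, Eq. (15) with $R=d/(3es_0)$ gives the first of the relations

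$$\|f\|\le C,\qquad |f|_2\le\sqrt N,\qquad S_p=S_*\Big|\sum_mb_m^{(p)}f_m\Big|^2,\tag{24}$$

where $|f|_2^2=\sum_m|f_m|^2$. The other two follow from the definitions.

The fifth step is to show that $K$ is weak on analytic sequences, and to iterate. Take $\delta<1/10$ and split the sum

$$\langle g,a^3Lg\rangle=\sum_{i<j}\frac{a^3\,|g_i-g_j|^2}{(u_j-u_i)^3}$$

into three parts:

- Pairs with $j-i>1/\delta$ contribute at most $C\delta^2|g|_2^2$.
- Shorter pairs not contained in the $3\delta$-bulk lie outside the $4\delta$-bulk. By Eq. (10), they contribute at most $C\delta^{3/4}|g|_2^2$.
- The rest contribute at most $C\ln(1/\delta)\,|\Delta(\chi g)|_2^2$, for any cutoff $\chi$ equal to one on the $3\delta$-bulk.

Put $r=\lfloor\delta\bar\rho/(2e)\rfloor$. Following a standard construction [16], let $\chi$ be the indicator of the $(5\delta/2)$-bulk, averaged $r$ times over blocks of $\lceil2\bar\rho/r\rceil$ sites. Then $0\le\chi\le1$, and $|\Delta^k\chi|\le(r/\bar\rho)^k$ for $k\le r$. The averaging moves the edges by at most $3\bar\rho\ll\delta N$. All sites within $r$ of the support thus lie in the $2\delta$-bulk, where $\rho_m=\bar\rho$. The Leibniz rule gives

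$$|\Delta^r(\chi g)|\le(2r/\bar\rho)^r\|g\|\le(\delta/e)^r\|g\|.$$

Plancherel's theorem and the inequality $y^2\le\delta^2+\delta^{2-2r}y^{2r}$ then give

$$|\Delta(\chi g)|_2^2\le\delta^2|g|_2^2+\delta^2Ne^{-2r}\|g\|^2.$$

Finally, $0\le a^3L\le4\sum_nn^{-3}<5$, so $|a^3Lg|_2^2\le5\langle g,a^3Lg\rangle$. Altogether,

$$|a^3Kg|_2\le\big[C\delta^{3/8}+o(1)\big]\,|g|_2+C\sqrt N\,e^{-r}\|g\|,\tag{25}$$

where $C$ does not depend on $\delta$.

By contrast, $K$ is not weak on the modes $p>\gamma N$. Keep only the nearest-neighbor terms of $L$ in the $(\gamma/4)$-bulk. By Eq. (10), $a^3L$ is at least $c\gamma^{3/2}$ times the Laplacian of a path with $N'\ge(1-\gamma/2)N-2$ sites. That Laplacian has eigenvalues $4\sin^2(\pi j/2N')\ge4j^2/N^2$, for $0\le j<N'$. By the min–max principle, every eigenvalue of $a^3K$ with $p>\gamma N$ is at least $\lambda=c\gamma^{7/2}$ for large $N$.

We now fix $\delta$ so that the bracket in Eq. (25) is at most $\lambda/2$, and put $g_k=(a^3K/\lambda)^kf$. Equations (23)–(25) provide a constant $C_1\ge2$, depending only on $\gamma$ and $B$, such that

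$$|g_{k+1}|_2\le\tfrac12|g_k|_2+\sqrt N\,e^{-r}C_1^{k+1}.$$

The operator $a^3K/\lambda$ does not shrink any component with $p>\gamma N$. Solving the recursion, we obtain

$$\Big(\frac1{NS_*}\sum_{p>\gamma N}S_p\Big)^{1/2}\le\frac{|g_k|_2}{\sqrt N}\le2^{-k}+2e^{-r}C_1^k.$$

With $k=\lfloor r/(2\ln C_1)\rfloor$, both terms are exponentially small in $r$, and hence in $\min(N,d/a)$. This completes the proof of Eq. (5).

The supplements now follow quickly. In a harmonic trap, all modes other than the COM and stretch (or rocking) modes are orthogonal to $1$ and $u$. We may therefore subtract from $E$ its first-order Taylor polynomial about $u_1$. If $X\le d/4$, the remainder is harmonic and at most $C(X/d)^2$ within a distance $X$ of the string. Applying Eq. (5) to it, with $d$ replaced by $X\ge(N-1)a$, gives the bound $CNS_*(X/d)^4e^{-cN}$.

For uncorrelated patches on a plane at distance $h$, the correlation between points of the string separated by $x$ is [5,8]

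$$S(x)=S_0\int d^2k\;k_\alpha^2\,e^{-2hk}e^{ik_xx}=\int dk_x\,\hat S(k_x)\,e^{ik_xx}.$$

Here $k_\alpha^2$ is $k_x^2$, $k_y^2$ or $k^2$, according to the direction of motion. We may take $d=h/2$ and $S_*=16S_{\rm ion}$. Since $k\le|k_x|+|k_y|$, we have $\hat S\ge chS_{\rm ion}e^{-8\pi h/a}$ for $1/h\le k_x\le1/h+4\pi/a$.

Ingham's inequality [17] states that, for points separated by at least $a$, the integral of $|\sum_jb_je^{iku_j}|^2$ over any interval of length $4\pi/a$ is at least $(c/a)\sum_j|b_j|^2$. Every mode therefore has

$$S_p\ge c\,(d/a)\,S_*\,e^{-16\pi d/a}.$$

For $a\ll d\le Na$, this matches Eq. (5) up to the constant in the exponent.

To obtain Eq. (6), let $L_\infty$ be the operator $L$ of an infinite string with unit gaps. Its symbol $\Omega(k)=2\sum_{n\ge1}(1-\cos nk)/n^3$ has its only maximum at $k=\pi$. By Eq. (8), $Y$ changes by $o(1)$ over any fixed number of sites and is $o(1)$ at the ends. Since the couplings are bounded by the summable sequence $|i-j|^{-3}$,

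$$a^3K=Y^{3/4}L_\infty Y^{3/4}+o(1)$$

in operator norm. An alternating trial vector on a long block around the smallest gap shows that the top eigenvalue tends to $\Omega(\pi)$.

For $g=Y^{3/4}b^{(N)}$ we thus have $|g|_2\le1$ and $\langle g,L_\infty g\rangle\to\Omega(\pi)$. This forces $|g|_2\to1$ and $|g+Tg|_2\to0$. The zigzag mode therefore concentrates where $s_m/a\to1$, and $|b^{(N)}+Tb^{(N)}|_2\to0$. Because $S(x)=O(|x|^{-3})$, dominated convergence and Poisson summation give

$$S_N\to\sum_n(-1)^nS(na)=\frac{2\pi}a\sum_{j\ \rm odd}\hat S(j\pi/a).$$

For axial motion, $\hat S(k)=2S_0|k|^3\mathcal K_1(2h|k|)$ and $S_{\rm ion}=3\pi S_0/(8h^4)$. Substitution yields Eq. (6).

These results bear directly on the initialization of a register. If a mode is laser cooled at a rate $\Gamma$, field noise adds $\Gamma^{-1}d\langle n_p\rangle/dt$ to its final occupation. After cooling to the ground state, the probability that any protected mode is excited is at most the total number of quanta those modes have gained. Equation (5) makes both quantities exponentially small for a fraction $1-\gamma$ of all $3N$ modes. Unlike the two-ion selection rule, this protection survives a smooth anharmonicity of the trap.

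Several limits should be kept in mind. The constants in Eq. (5) have not been optimized, so it is a scaling law and not a numerical prediction for a few ions. We have not shown that the exponent $N$ is optimal when $d\gg Na$. The lowest modes still heat, and as spectators they can still disturb logic operations [2]. Finally, Eq. (4) describes small oscillations in the pseudopotential. It omits photon recoil, collisions, parametric noise and nonlinear mode coupling, and nonlinear heating has been observed in a large crystal [9]. For most modes of a long string far from the electrodes, our result implies that such processes, and not direct driving by field noise, will set the lifetime of the ground state.

---

[1] J. I. Cirac and P. Zoller, Phys. Rev. Lett. **74**, 4091 (1995).

[2] B. E. King *et al.*, Phys. Rev. Lett. **81**, 1525 (1998).

[3] D. F. V. James, Phys. Rev. Lett. **81**, 317 (1998).

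[4] D. Kielpinski *et al.*, Phys. Rev. A **61**, 032310 (2000).

[5] M. Brownnutt, M. Kumph, P. Rabl, and R. Blatt, Rev. Mod. Phys. **87**, 1419 (2015).

[6] F. Galve, J. Alonso, and R. Zambrini, arXiv:1703.09657.

[7] D. Kalincev *et al.*, arXiv:2012.10336.

[8] A. Nadiger, arXiv:2608.24770.

[9] I. Vybornyi *et al.*, arXiv:2606.21374.

[10] D. H. E. Dubin, Phys. Rev. E **55**, 4017 (1997).

[11] G. Morigi and S. Fishman, Phys. Rev. Lett. **93**, 170602 (2004); Phys. Rev. E **70**, 066141 (2004).

[12] D. F. V. James, Appl. Phys. B **66**, 181 (1998).

[13] P. D. Lax, Commun. Pure Appl. Math. **6**, 231 (1953).

[14] R. L. Schilling, R. Song, and Z. Vondraček, *Bernstein Functions*, 2nd ed. (de Gruyter, Berlin, 2012), Theorems 6.2 and 7.3.

[15] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, Berlin, 2001), Theorem 2.10.

[16] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, Berlin, 1983), Secs. 1.3 and 1.4.

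[17] A. E. Ingham, Math. Z. **41**, 367 (1936).
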